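\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\ep}{\varepsilon}

\title{Populations facing an \emph{arbitrary} environmental gradient:\\ comparison principle, front location and range limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\begin{abstract}
We study a population that disperses, mutates, is selected towards a local optimal trait $\theta(x)$, and competes with all individuals living at the same place. The competition term destroys the usual comparison principle. We show that the model obeys another one, between \emph{environments}. If $\theta_1$ is Lipschitz and $|\theta_1(x)-\theta_1(x')|\le|\theta_2(x)-\theta_2(x')|$ for all $x,x'$, then the total densities satisfy $\rho_2\le C(\rho_1+e^{-t})$ at all times and places. No smallness or periodicity is required. The result holds in every space dimension, for every even, concave, confining selection function with bounded second derivative.

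As a consequence, if the slope of a gradient lies between $b$ and $B$, its invasion front lies between those of the two linear gradients, up to a bounded distance and whatever the curvature. A slope that stays at or above a critical value blocks the invasion. The proof combines a correlation inequality along ancestral lineages, a stopping argument, and a bound of Li--Yau type on the growth rate.
\end{abstract}

\section{Introduction}

The object of this work is the equation
\begin{equation}\label{eq}
\partial_tu=\Delta_xu+\Delta_yu+u\big(r(y-\theta(x))-\rho(t,x)\big),\qquad \rho(t,x):=\int_{\R^p}u(t,x,y)\,dy,
\end{equation}
for $t>0$, $x\in\R^d$, $y\in\R^p$. It describes an asexual population whose members have a position $x$ and a trait $y$. The two Laplacians account for dispersal and mutations. An individual whose trait misses the local optimum $\theta(x)$ by $z$ grows at rate $r(z)$, the usual choice being
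\begin{equation}\label{quad}
r(z)=1-A^2|z|^2,\qquad A>0 .
\end{equation}
All individuals present at $x$ compete on an equal footing, whence the loss term $\rho u$. The function $\theta$ is the \emph{environmental gradient}.

We want to understand how the fate of the population depends on $\theta$. Because of the term $\rho$, solutions of (\ref{eq}) are not ordered by their initial data. We prove that they are ordered by their environments, up to a multiplicative constant: bringing the optimal traits closer to one another can only help the population. This makes the theory of linear gradients applicable to nonlinear ones.

\medskip

Whether a gradient can stop the expansion of a species is a classical question in evolutionary ecology \cite{KB}. The gradients of interest are seldom linear. They may steepen towards the edge of the range \cite{PB}, or rise in abrupt stages, as in the antibiotic landscapes of \cite{Baym}. Models of the form (\ref{eq}) go back to \cite{Pre}, and were derived from individual-based dynamics in \cite{CM}.

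The linear case $\theta(x)=Bx$, $d=p=1$, is governed by the principal eigenvalue of an ordinary differential operator. For $B=0$ the variables separate \cite{BJS}. For general $B$, traveling fronts were constructed in \cite{ACR}, the spreading speed was identified in \cite{ABR}, and accelerating invasions were studied in \cite{Pel}.

The study of nonlinear gradients was opened by Alfaro and Peltier \cite{AP}. For $\theta=\ep\theta_0$ with $\theta_0$ bounded and $\ep$ small, they construct steady states and, if $\theta_0$ is periodic, pulsating fronts. They also point out what stands in the way of a general theory. There is no evident eigenvalue problem, the population may survive without invading, and the curvature of the graph of $\theta$ may act on the front. For periodic environments, a persistence criterion \cite{BR} and a Freidlin--G\"artner formula for the speed \cite{Bou} have since been obtained. Both involve eigenvalues of operators in $(x,y)$, whose dependence on $\theta$ is implicit. The closest comparison results we know concern the principal eigenvalue of patch models with quadratic selection. With two patches it is monotone in the distance between the optima \cite{HLR}, and the effect of a third optimum is examined in \cite{AHPR}.

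\medskip

Our first goal is a comparison principle for the nonlinear equation (\ref{eq}) itself. We fix the spatial path of an ancestral lineage and integrate out its trait. For quadratic selection this is Feynman's elimination of an oscillator \cite{Fey}, and it leads to formulas like those of \cite{RPBM} for a moving optimum. We show that, for any even concave $r$, the resulting weight increases when the optima met along the path are brought closer. The argument rests on multivariate total positivity \cite{KR}, and is related to the normal contraction property of nonlinear Dirichlet forms \cite{BH}.

To bring in competition, we stop the lineages, as Freidlin \cite{Fre} does for the Fisher-KPP equation, and we use an auxiliary local equation. Comparisons with local equations were used in \cite{BHR} for the cane toads model, through a Harnack inequality that loses a power of the solution. Here such a loss is not affordable. We avoid it with an estimate in the spirit of Li--Yau \cite{LY} and Hamilton \cite{Ham}.

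Our second goal is to deduce sharp bounds on the position of the front, and on the range of a blocked population, from the slope of $\theta$ alone.

\section{Main results}

Throughout, $r\in C^2(\R^p)$, $r(0)=1$, and one of the following holds:
\begin{itemize}
\item[(R1)] $p=1$, and $r$ is even, concave and nonconstant, with $r''$ bounded;
\item[(R2)] $p\ge1$, and $r$ is given by (\ref{quad}).
\end{itemize}
In both cases $r\le1$, $r(z)\to-\infty$ as $|z|\to\infty$, and $D^2r\ge-K\,\mathrm{Id}$ for some $K>0$.

Let $\theta:\R^d\to\R^p$ be continuous. A \emph{population facing $\theta$} is a solution of (\ref{eq}) whose initial datum is continuous, nonnegative, compactly supported and not identically zero. It \emph{persists} if $\liminf_{t\to\infty}\rho(t,x_0)>0$ for some $x_0$. We say that $\theta_1$ is \emph{milder} than $\theta_2$ in an open set $\Omega\subset\R^d$ if
\begin{equation}\label{milder}
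|\theta_1(x)-\theta_1(x')|\le|\theta_2(x)-\theta_2(x')|\qquad\text{for all }x,x'\in\Omega .
\end{equation}

\begin{thm}[Comparison principle between environments]\label{th:comp}
Let $\theta_1$ be Lipschitz, let $\theta_2$ be continuous, and assume that $\theta_1$ is milder than $\theta_2$ in $\Omega$. Let $u_1$, $u_2$ be populations facing $\theta_1$, $\theta_2$, with total densities $\rho_1$, $\rho_2$. Assume either that $\Omega=\R^d$, or that $\partial\Omega$ is bounded and $u_1$ persists. Then, for every $\kappa>0$, there is $C>0$ such that
\begin{equation}\label{main}
\rho_2(t,x)\le C\big(\rho_1(t,x)+e^{-\kappa t}\big)\qquad\text{for all }t\ge0,\ x\in\overline\Omega .
\end{equation}
\end{thm}

The two initial data are unrelated, and $C$ does not depend on time. Hence, for large $t$, the region of $\Omega$ where $\rho_2\ge\delta$ is contained in the region where $\rho_1\ge\delta/(2C)$. Even for the linearized equations, (\ref{main}) does not follow from the maximum principle. Indeed, the growth rates $r(y-\theta_i(x))$ are not ordered, and the two populations occupy different parts of the $(x,y)$ space.

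\medskip

We now take $d=p=1$. For $B\ge0$, set $s_B:=\sqrt{1+B^2}$, and let $\lambda_B$ be the principal eigenvalue of $-s_B^2\frac{d^2}{dz^2}-r(z)$ on $\R$. It is continuous and increasing in $B$. When $\lambda_B<0$, we define
\[
c^*(B):=\frac{2\sqrt{-\lambda_B}}{s_B},\qquad x_B(t):=c^*(B)\,t-\frac{3}{2s_B\sqrt{-\lambda_B}}\,\log t .
\]
Thus $c^*(B)$ is the invasion speed along the linear gradient of slope $B$ \cite{ACR,ABR}. In the case (\ref{quad}) we have $\lambda_B=A\sqrt{1+B^2}-1$. If $A<1$, this vanishes at the \emph{critical slope} $B_c=\sqrt{A^{-2}-1}$.

For $b\ge0$ and $a\in[-\infty,\infty)$, we shall use the condition
\begin{equation}\label{steep}
|\theta(x)-\theta(x')|\ge b\,|x-x'|\qquad\text{for all }x,x'>a .
\end{equation}
It is void when $b=0$.

\begin{thm}[Location of the front]\label{th:front}
Let $d=p=1$, $a\in\R$, and let $u$ be a population facing $\theta$.
\begin{itemize}
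\item[(i)] Assume that $\theta$ is Lipschitz and $|\theta'|\le B$ a.e.\ in $(a,\infty)$, with $\lambda_B<0$. Then there are $\delta,T>0$ such that $\rho(t,x)\ge\delta$ for $t\ge T$ and $a\le x\le x_B(t)$.
\item[(ii)] Assume (\ref{steep}), with $\lambda_b<0$. Then for every $\delta>0$ there is $C$ such that $\rho(t,x)\le\delta$ for $t\ge1$ and $x\ge x_b(t)+C$.
\end{itemize}
\end{thm}

So, if $b\le\theta'\le B$ far to the right, the front lies between $x_B(t)$ and $x_b(t)+C$. The bounds coincide when $b=B$, so neither can be improved by more than a constant. No curvature term appears, and $\theta''$ need not even exist.

\begin{thm}[Blocking and extinction]\label{th:block}
Let $d=p=1$, and let $u$ be a population facing $\theta$. Assume (\ref{steep}), with $\lambda_b\ge0$.
\begin{itemize}
\item[(i)] If $a\in\R$, the invasion is blocked. For all $t\ge0$ and $x\ge a$,
\[
\rho(t,x)\le Ce^{-s_b\sqrt{\lambda_b}\,x}\ \text{ if }\lambda_b>0,\qquad \rho(t,x)\le\frac{C}{1+x^2}\ \text{ if }\lambda_b=0 .
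\]
\item[(ii)] If $a=-\infty$, the population goes extinct. For all $t\ge0$ and $x\in\R$,
\[
\rho(t,x)\le Ce^{-\lambda_bt}\ \text{ if }\lambda_b>0,\qquad \rho(t,x)\le\frac{C}{1+t}\ \text{ if }\lambda_b=0 .
\]
\end{itemize}
\end{thm}

By Theorem \ref{th:front} (i), the threshold $\lambda_b=0$ is sharp. Our estimates hold up to constant factors. They do not imply that the population converges to a steady state behind the front, and we do not address that question.

\medskip

Section \ref{s:prelim} collects the tools. Theorem \ref{th:comp} is proved in Section \ref{s:comp}, and Theorems \ref{th:front} and \ref{th:block} in Section \ref{s:front}. Section \ref{s:bio} discusses biological consequences. One technical estimate is deferred to the Appendix.

\section{Preliminaries}\label{s:prelim}

Given $\theta$, we write
\[
P=(x,y),\qquad z=y-\theta(x),\qquad V(P)=r(z),\qquad L=\Delta_x+\Delta_y+V .
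\]
Constants $C,c>0$ may depend on $r$, $\kappa$, $\Omega$, the gradients and the initial data, but never on $(t,x,y)$. We write $f\lesssim g$ for $f\le Cg$, and $f\asymp g$ when also $g\lesssim f$.

\subsection{Solutions and Harnack inequalities}

The growth rate $V$ is locally bounded and bounded above. By \cite[Theorem 2.1]{BR}, the Cauchy problem therefore has a unique solution, and $u$, $\rho$ are bounded and positive for $t>0$. Moreover $u\in W^{1,2}_{q,loc}$ for all $q<\infty$, which is enough for It\^o's formula. Since $u$ lies below $e^t$ times a solution of the heat equation, $\rho$ is continuous up to $t=0$. If $\theta$ is Lipschitz, interior estimates show that $\rho$ is locally H\"older continuous and that $u$ is classical for $t>0$.

Let $\theta$ be Lipschitz. Let $w\ge0$ solve $\partial_tw=Lw-\gamma w$ for $t>t_0$, with $\gamma$ a bounded function. As $V$ is bounded on each tube $\{|z|\le M\}$, the parabolic Harnack inequality \cite{Lie} holds with constants that are uniform along the graph of $\theta$. For $|z|,|z'|\le M$, this gives
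\begin{align}
w(t-1,P')&\le C_M\,w(t,P)&&\text{if }t\ge t_0+2,\quad |x-x'|\le M,\label{H1}\\
w(t',P')&\le C_M\,e^{C(t-t')}w(t,P)&&\text{if }t'\ge t_0+1,\quad t-t'\ge1+|x-x'|.\label{H2}
\end{align}
Estimate (\ref{H2}) is obtained by chaining along the graph. Only the first and last links depend on $M$, so the constant in the exponential does not.

\subsection{Linear gradients and the Fisher-KPP equation}

Let $d=p=1$ and $\theta(x)=Bx$. Let $\Gamma_B>0$ be the eigenfunction associated with $\lambda_B$, normalized by $\max\Gamma_B=1$. It decays faster than any exponential. Set
\[
\zeta:=\frac{x+By}{s_B}=s_Bx+\frac{B}{s_B}z .
\]
Then $\Delta_x+\Delta_y=\partial_{\zeta\zeta}+s_B^2\partial_{zz}$, so that
\begin{equation}\label{sep}
L\big(U(\zeta)\Gamma_B(z)\big)=(U''-\lambda_BU)\,\Gamma_B .
\end{equation}

We shall use Bramson's theorem \cite{Bra}, see also \cite{HNRR}, in the following form. Let $\mu>0$, and let $U$ solve
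\begin{equation}\label{kpp}
\partial_tU=\partial_{\zeta\zeta}U+\mu U-U^2 .
\end{equation}
Assume that the datum $U_0\not\equiv0$ is continuous, $0\le U_0\le\mu$, and $U_0\lesssim e^{-\nu|\zeta|}$ for some $\nu>\sqrt\mu$. Set $m(t)=2\sqrt\mu\,t-\frac{3}{2\sqrt\mu}\log t$. Then
\begin{equation}\label{bramson}
\liminf_{t\to\infty}\ \inf_{|\zeta|\le m(t)}U(t,\zeta)>0,\qquad \lim_{C\to\infty}\ \sup_{t\ge1,\ \zeta\ge m(t)+C}U(t,\zeta)=0 .
\end{equation}

\subsection{The weight of a lineage}

Let $\vartheta:[0,\infty)\to\R^p$ be continuous. It will be the sequence of optima met by a lineage. Let $Y$ be a Brownian motion with generator $\Delta_y$, started at $0$. We define
\[
h_s(y):=\E\exp\int_0^sr(y+Y_\sigma-\vartheta_{s-\sigma})\,d\sigma,\qquad Z_s:=\sup_yh_s(y)\le e^s .
\]
Thus $\partial_sh=\Delta_yh+r(y-\vartheta_s)h$ and $h_0=1$. Let $D$ be the distance from $y$ to $\vartheta([0,s])$. Splitting according to whether $Y$ leaves the ball of radius $D/2$, we get
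\begin{equation}\label{decay}
h_s(y)\le e^s\,\mathbb P\Big(\sup_{[0,s]}|Y|\ge D/2\Big)+\exp\Big(s\sup_{|z|\ge D/2}r(z)\Big),
\end{equation}
which tends to $0$ as $D\to\infty$ when $s>0$.

Let $\tau=s/N$, and let $g_\tau$ be the heat kernel at time $\tau$. By Riemann sums and dominated convergence,
\begin{equation}\label{disc}
\log h_s(y)=\lim_{N\to\infty}\Phi_N(y,\vartheta_{s-\tau},\vartheta_{s-2\tau},\dots,\vartheta_0),
\end{equation}
where, with the convention $y_0:=\xi_0$,
\begin{equation}\label{Phi}
\Phi_N(\xi_0,\dots,\xi_N):=\log\int\prod_{j=1}^Ng_\tau(y_j-y_{j-1})\,e^{\tau r(y_j-\xi_j)}\,dy_1\cdots dy_N .
\end{equation}

The next lemma says that a lineage is either well adapted or losing weight quickly.

\begin{lem}[Adapted or decaying]\label{l:dicho}
Let $\vartheta$ be locally H\"older continuous. Then $Z$ is locally absolutely continuous on $[0,\infty)$, and $Z'\le Z$. For every $\Lambda>0$ there is $c_\Lambda>0$, independent of $\vartheta$, such that for a.e.\ $s$,
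\[
\text{either}\quad Z_s'\le-\Lambda Z_s,\qquad\text{or}\quad h_s(y)\ge c_\Lambda Z_s\ \text{ for all }|y-\vartheta_s|\le1 .
\]
\end{lem}

\begin{proof}
Say that a positive function $g$ has class $k$ if $\log g+k|y|^2/2$ is convex. Multiplication by $e^{\tau r(\cdot-\xi)}$ turns class $k$ into class $k+K\tau$. Convolution with $g_\tau$ turns class $k$ into class $k/(1+2k\tau)$: complete the square, and use that integrals of log-convex functions are log-convex. The composition of these two operations preserves the class $k_*:=\sqrt{K/2}$. By (\ref{disc}), $h_s$ has class $k_*$. Hence, if $m$ is a maximum point of $h_s$,
\begin{equation}\label{gausslow}
h_s(y)\ge Z_s\,e^{-k_*|y-m|^2/2}.
\end{equation}

By (\ref{decay}), maximum points exist and stay in a compact set, locally uniformly in $s>0$. So $Z$ is locally Lipschitz on $(0,\infty)$. At a point of differentiability,
\[
Z'_s=\partial_sh_s(m)\le r(m-\vartheta_s)Z_s\le Z_s .
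\]
Since $Z_s\to1$ as $s\to0$, the function $e^{-s}Z_s$ is continuous and nonincreasing on $[0,\infty)$. It is therefore absolutely continuous up to $0$. Finally, if $r(m-\vartheta_s)>-\Lambda$, then $|m-\vartheta_s|$ is bounded in terms of $\Lambda$, and (\ref{gausslow}) gives the second alternative.
\end{proof}

Now fix $(t,x)$. Let $X$ be a Brownian motion with generator $\Delta_x$, started at $x$, and take $\vartheta_s=\theta(X_s)$. For $w\ge0$ and $0\le s\le t$, set
\[
I_s[w]:=\int_{\R^p}h_s(y)\,w(t-s,X_s,y)\,dy .
\]

\begin{lem}[Integrating out the trait]\label{l:FK}
The following hold in the filtration of $X$.
\begin{itemize}
\item[(i)] If $u$ is a population facing $\theta$, then $e^{-\int_0^s\rho(t-\sigma,X_\sigma)d\sigma}I_s[u]$ is a martingale.
\item[(ii)] Let $G,q\ge0$ satisfy $\partial_tG\ge LG-q$ classically for $x\in\Omega$, with $G+q\lesssim e^{-|z|}$. Then $I_s[G]-\int_0^sI_\sigma[q]\,d\sigma$, stopped when $X$ leaves $\Omega$, is a supermartingale.
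\end{itemize}
\end{lem}

\begin{proof}
Let $Y$ be independent of $X$ and started at $y_0$. Set $\mathcal E_s=\exp\int_0^sV(X_\sigma,Y_\sigma)\,d\sigma$. By It\^o's formula, both statements hold in the filtration of $(X,Y)$ if $I_s[w]$ is replaced by $\mathcal E_s\,w(t-s,X_s,Y_s)$. Since Lebesgue measure is reversible for $Y$, every $\phi\ge0$ satisfies
\[
\int\E\big[\mathcal E_s\,\phi(Y_s)\mid X\big]\,dy_0=\int h_s(y)\phi(y)\,dy .
\]
It remains to test the (super)martingale relations against nonnegative functions of the past of $X$, and to integrate in $y_0$.
\end{proof}

\section{Comparison of two gradients}\label{s:comp}

In this section we prove Theorem \ref{th:comp}. We attach to the milder gradient a profile $f(t,x)$, and we show that $\rho_2\lesssim f\lesssim\rho_1+e^{-\kappa t}$.

\subsection{Contraction increases the weight of a lineage}

\begin{lem}[Contraction]\label{l:contr}
Let $\vartheta^1,\vartheta^2$ be continuous paths such that $|\vartheta^1_\sigma-\vartheta^1_{\sigma'}|\le|\vartheta^2_\sigma-\vartheta^2_{\sigma'}|$ for all $\sigma,\sigma'\in[0,s]$. Then their weights satisfy $Z^2_s\le Z^1_s$.
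\end{lem}

\begin{proof}
Write $\Phi=\Phi_N$. We claim that
\begin{equation}\label{claim}
|\xi_i'-\xi_j'|\le|\xi_i-\xi_j|\ \text{ for all }i,j\qquad\Longrightarrow\qquad\Phi(\xi)\le\Phi(\xi').
\end{equation}

Assume first (R1). The function $\Phi$ is $C^2$ and even. It is unchanged when the same number is added to every $\xi_j$. Hence the rows of its Hessian $(\Phi_{ij})$ sum to zero.

Each factor in (\ref{Phi}) is a log-concave function of the difference of two variables. The integrand $J$ is therefore log-supermodular in all the variables together, that is, $J(\alpha\vee\alpha')J(\alpha\wedge\alpha')\ge J(\alpha)J(\alpha')$. This property survives integration in some of the variables \cite[Proposition 3.2]{KR}. Thus $\Phi_{ij}\ge0$ for $i\ne j$.

Set $\xi^\pm=(\xi\pm\xi')/2$ and $H(\alpha,\beta)=\Phi(\alpha\xi^++\beta\xi^-)$. Since the rows sum to zero,
\begin{align*}
\partial_\alpha\partial_\beta H=\sum_{i,j}\Phi_{ij}\,\xi_i^+\xi_j^-&=-\sum_{i<j}\Phi_{ij}\,(\xi^+_i-\xi^+_j)(\xi^-_i-\xi^-_j)\\
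&=-\frac14\sum_{i<j}\Phi_{ij}\big(|\xi_i-\xi_j|^2-|\xi_i'-\xi_j'|^2\big)\le0 .
\end{align*}
Integrating over $[-1,1]^2$ gives $\Phi(\xi)+\Phi(-\xi)\le\Phi(\xi')+\Phi(-\xi')$. As $\Phi$ is even, this is (\ref{claim}).

Under (R2), the Gaussian integral (\ref{Phi}) factorizes over the $p$ coordinates. The logarithm of each factor is the same even quadratic polynomial. By the above, its constant Hessian has zero row sums and nonnegative off-diagonal entries $c_{ij}$. Hence $\Phi(\xi)=\text{const}-\frac12\sum_{i<j}c_{ij}|\xi_i-\xi_j|^2$, and (\ref{claim}) follows again.

Finally, by Kirszbraun's theorem \cite{Kir}, the map $\vartheta^2_\sigma\mapsto\vartheta^1_\sigma$ extends to a $1$-Lipschitz map $T:\R^p\to\R^p$. By (\ref{disc}) and (\ref{claim}), $h^2_s(y)\le h^1_s(Ty)\le Z^1_s$ for every $y$.
\end{proof}

\subsection{Estimate from above}

Fix $\kappa>0$. We call \emph{profile} on $\Omega$ a positive, bounded function $f\in C^{1,2}([0,\infty)\times\overline\Omega)$ such that
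\[
|\partial_tf|+|\nabla f|+|\Delta f|\lesssim f .
\]
To a profile we associate
\begin{equation}\label{Q}
Q:=f\,(f+e^{-\kappa t}),\qquad\text{which satisfies}\quad|\partial_tQ|+|\Delta Q|\le C_2Q
\end{equation}
for some $C_2>0$.

\begin{prop}[Barriers apply to all harsher gradients]\label{p:upper}
Let $\theta$ be Lipschitz. Let $f$ be a profile on $\Omega$ that is bounded away from $0$ on $[0,\infty)\times\partial\Omega$. Assume that there are $G,q\ge0$ such that, for $t\ge0$ and $x\in\overline\Omega$,
\begin{equation}\label{barrier}
\partial_tG\ge LG-q,\qquad G\lesssim fe^{-|z|},\qquad q\lesssim Qe^{-|z|},\qquad f\lesssim G\ \text{ for }|z|\le1 .
\end{equation}
If $\theta$ is milder than $\theta_2$ in $\Omega$, then every population facing $\theta_2$ satisfies $\rho_2\lesssim f$ on $[0,\infty)\times\overline\Omega$.
\end{prop}

\begin{proof}
Fix $t>0$ and $x\in\overline\Omega$. All processes are stopped when $X$ leaves $\Omega$, and functions of time and space are evaluated at $(t-s,X_s)$. The quantities $h,Z,I$ refer to $\theta$, and $h^2,Z^2$ refer to $\theta_2$.

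\emph{Step 1: a supermartingale.} Choose $C_1$ such that $\int q\,dy\le C_1Q$, and set
\[
S_s:=I_s[G]+C_1Z_sQ,\qquad W_s:=S_s/Z_s .
\]
These processes are continuous, $W$ is bounded, and $S_0\lesssim f(t,x)$. We have $I_s[q]\le C_1Z_sQ$. By Lemma \ref{l:FK} (ii), It\^o's formula and (\ref{Q}), the drift of $S$ is at most
\begin{equation}\label{drift}
C_1Q\,\big(Z'_s+(1+C_2)Z_s\big).
\end{equation}

We apply Lemma \ref{l:dicho} with $\Lambda=1+C_2$. In the first alternative, (\ref{drift}) is nonpositive. In the second, the last condition in (\ref{barrier}) gives $f\lesssim W_s$, and so $Q\lesssim W_s(W_s+e^{-\kappa(t-s)})$. Since $Z'\le Z$, in both cases the drift is at most $C_3(W_s+e^{-\kappa(t-s)})S_s$ for some $C_3$. Therefore
\[
S_s\,\exp\Big(-C_3\int_0^s\big(W_\sigma+e^{-\kappa(t-\sigma)}\big)d\sigma\Big)
\]
is a supermartingale. For every stopping time $\tau\le t$, it follows that
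\begin{equation}\label{super}
\E\big[e^{-C_3\int_0^\tau W}Z_\tau W_\tau\big]\le e^{C_3/\kappa}S_0\lesssim f(t,x).
\end{equation}

\emph{Step 2: stopping.} The function $\rho_2$ is bounded, and it is compactly supported at time $0$. So there is $C_4\ge C_3$ such that $\rho_2\le C_4C_1Q$ on $\{0\}\times\overline\Omega$ and on $[0,\infty)\times\partial\Omega$. Let
\[
\tau:=\inf\{s\ge0:\ \rho_2(t-s,X_s)\le C_4W_s\}.
\]
Since $W\ge C_1Q$, we have $\tau\le t$, and $X$ stays in $\overline\Omega$ up to time $\tau$. Lemma \ref{l:contr} thus gives $h^2_\tau\le Z^2_\tau\le Z_\tau$. Moreover $\rho_2\ge C_3W$ before $\tau$, and $\rho_2\le C_4W$ at $\tau$. By Lemma \ref{l:FK} (i),
\[
\rho_2(t,x)\le\E\big[e^{-\int_0^\tau\rho_2}\,Z_\tau\,\rho_2(t-\tau,X_\tau)\big]\le C_4\,\E\big[e^{-C_3\int_0^\tau W}Z_\tau W_\tau\big],
\]
and we conclude with (\ref{super}).
\end{proof}

\subsection{Construction of the profile}

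Let $\theta$ be Lipschitz, with constant $B$. Let $v$ be the bounded solution of the \emph{local} equation
\begin{equation}\label{local}
\partial_tv=Lv-v^2\quad\text{for }t>-1,\qquad v(-1,\cdot)=v_0 .
\end{equation}
Here $v_0\not\equiv0$ is any continuous function with values in $[0,1]$ that decays faster than every exponential of $|P|$. Then $0<v\le1$ for $t>-1$. By comparison with the heat equation, $v$ has the same kind of decay, locally uniformly in time.

The Harnack inequality prevents $v$ from decreasing quickly. The next lemma, proved in the Appendix, prevents it from increasing quickly.

\begin{lem}[Bounded growth rate]\label{l:growth}
Let $\tilde v:=\max(v,e^{-\kappa t})$. There is $R_0>0$ such that $\tilde v(t+s,P)\le e^{R_0s}\,\tilde v(t,P)$ for all $t,s\ge0$ and all $P$.
\end{lem}

The function $v$ is too steep far ahead of the front to provide a profile. We therefore average it over future times. With $R:=2R_0+1$, set
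\[
G(t,P):=R\int_0^\infty e^{-Rs}v(t+s,P)\,ds,\qquad q(t,P):=R\int_0^\infty e^{-Rs}v^2(t+s,P)\,ds .
\]
Then $0<G\le1$ and, by Lemma \ref{l:growth},
\begin{equation}\label{G}
\partial_tG=LG-q=R(G-v),\qquad G\le2\tilde v\le 2(v+e^{-\kappa t}).
\end{equation}

\begin{prop}[The profile]\label{p:profile}
There is a profile $f$ on $\R^d$ such that $f\le C_MG$ on each tube $\{|z|\le M\}$, and
\[
v+G\lesssim fe^{-|z|},\qquad q\lesssim Qe^{-|z|}\qquad\text{for all }t\ge0\text{ and all }P .
\]
\end{prop}

\begin{proof}
\emph{Step 1: definition of $f$.} By (\ref{G}), $\partial_tG\le RG$. Moreover $G$ satisfies (\ref{H2}), since each $v(\cdot+s,\cdot)$ does. Let $t,t'\ge0$ and $|z|,|z'|\le M$. Passing through the time $\max(t,t')+1+|x-x'|$, we obtain
\begin{equation}\label{temp}
G(t',P')\le C_M\,e^{C(|t-t'|+|x-x'|)}\,G(t,P).
\end{equation}
Let $f$ be the average of $G(t+s,x+\xi,\theta(x+\xi))$ against a smooth probability density in $(s,\xi)$, supported in $\{0<s<1,\ |\xi|<1\}$. By (\ref{temp}), $f$ is a profile, and $f\asymp G$ on each tube. In particular,
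\begin{equation}\label{fgrowth}
f(t+s,x)\lesssim e^{Rs}f(t,x).
\end{equation}
By (\ref{H2}), $v(t,P)\le C_Mv(t+s,P)$ for $1\le s\le2$ and $|z|\le M$. So $v\lesssim G\lesssim f$ on each tube.

\emph{Step 2: the tails of $v$ and $G$.} Let $\tilde\theta$ be a mollification of $\theta$, and set
\[
\psi:=f\exp\big(-(1+|y-\tilde\theta(x)|^2)^{1/2}\big).
\]
Then $\psi\asymp fe^{-|z|}$ and $|\partial_t\psi|+|\Delta_{x,y}\psi|\lesssim\psi$. Hence there is $M$ such that
\[
V\le0,\qquad\partial_t\psi-L\psi\ge0,\qquad-L\psi\ge\psi\qquad\text{for }|z|\ge M .
\]
We have $v\lesssim\psi$ on $\{|z|\le M\}$ by Step 1. This also holds at $t=0$, because $\psi(0,P)\ge ce^{-C|P|}$. The parabolic maximum principle in $\{|z|>M\}$ gives $v\lesssim\psi$ everywhere.

Next, (\ref{G}) yields $-LG+RG\le Rv\lesssim\psi$ at each time, and $G\lesssim\psi$ on $\{|z|\le M\}$. Since $G$ is bounded, the elliptic maximum principle in $\{|z|>M\}$ gives $G\lesssim\psi$.

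\emph{Step 3: the bound on $q$.} Fix $(t,P)$. Let $s_0\in[0,\infty]$ be the first $s$ such that $v(t+s,P)\ge e^{-\kappa(t+s)}$. The times $s<s_0$ contribute to $q$ at most
\[
e^{-\kappa t}G\lesssim e^{-\kappa t}fe^{-|z|}.
\]
Suppose $s_0<\infty$. For $s\ge s_0$, Lemma \ref{l:growth} gives $v(t+s,P)\le e^{R_0(s-s_0)}v(t+s_0,P)$. These times therefore contribute at most $Re^{-Rs_0}v^2(t+s_0,P)$. By Step 2 and (\ref{fgrowth}),
\[
e^{-Rs_0}v(t+s_0,P)\lesssim f(t,x)e^{-|z|}.
\]
The remaining factor $v(t+s_0,P)$ equals $v(t,P)\lesssim f$ if $s_0=0$, and it is at most $e^{-\kappa t}$ otherwise. Altogether $q\lesssim Qe^{-|z|}$.
\end{proof}

\subsection{Estimate from below}

\begin{prop}[The population follows the profile]\label{p:lower}
Let $\theta$ be Lipschitz, and let $f$ be given by Proposition \ref{p:profile}. Every population facing $\theta$ satisfies
\[
\rho\lesssim f\lesssim\rho+e^{-\kappa t}\qquad\text{on }[0,\infty)\times\R^d .
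\]
\end{prop}

\begin{proof}
The first inequality is Proposition \ref{p:upper} with $\theta_2=\theta$ and $\Omega=\R^d$. We prove the second.

\emph{Step 1: a strict subsolution.} Let $q\le C_1Q$, and let $C_2$ be as in (\ref{Q}). Set $C_3:=C_1+C_2+2$ and $D:=1-V\ge0$. Choose $M\ge1$ such that $D\ge2C_3$ for $|z|\ge M$.

On $\{|z|\le M\}$ we have $f\lesssim G\lesssim v+e^{-\kappa t}$, so that $f^2\lesssim fv+e^{-\kappa t}f$. By Young's inequality, there is $C_4$ such that
\begin{equation}\label{tube}
C_3Q\le C_4\,(v^2+e^{-\kappa t}G)\qquad\text{for }|z|\le M .
\end{equation}
Choose $t_0\ge2$ so large that $\chi(t):=C_4\int_{t_0}^te^{-\kappa s}ds\le1$ for all $t\ge t_0$. For such $t$, set
\[
\omega:=v-\delta Q-\delta\chi(t)G .
\]
Recall that $v\ge G/2-e^{-\kappa t}$, that $Q+G\lesssim f$, and that $f\lesssim G$ for $|z|\le1$. We can thus fix $\delta\in(0,1/C_4]$ so small that
\begin{equation}\label{omega-low}
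\omega\ge cf-e^{-\kappa t}\qquad\text{for }|z|\le1 .
\end{equation}
By (\ref{Q}), (\ref{local}) and (\ref{G}),
\[
(\partial_t-L)\omega\le-v^2-\delta C_4e^{-\kappa t}G+\delta(C_3-1-D)Q .
\]
We use (\ref{tube}) for $|z|\le M$, and $D\ge2C_3$ for $|z|\ge M$. This gives, everywhere,
\begin{equation}\label{strict}
(\partial_t-L)\omega\le-\delta\,(1+D/2)\,Q .
\end{equation}

\emph{Step 2: a first contact.} We claim that $u>\ep\omega$ for all $t\ge t_0$ if $\ep>0$ is small enough. Locally uniformly in time, $Q\ge ce^{-C|x|}$, while $v$ decays faster than any exponential of $|P|$. So $\omega<0$ outside a compact set, locally uniformly in time. As $u>0$, the claim holds at $t=t_0$ for small $\ep$.

If the claim fails later, there is a first point $(t,P)$ where $u=\ep\omega$. At this point $(\partial_t-L)(u-\ep\omega)\le0$. By (\ref{eq}) and (\ref{strict}),
\[
\rho u\ge\ep\delta\,(1+D/2)f^2,\qquad\text{while}\qquad u\le\ep v\lesssim\ep f .
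\]
Hence $\rho\ge c(1+D)f$. Since $\rho\lesssim f$, this bounds $D$, and therefore $|z|$. We have found $c_1,M_1,C_5>0$, independent of $\ep$, such that
\begin{equation}\label{contact}
\rho(t,x)\ge c_1f(t,x),\qquad|z|\le M_1,\qquad u(t,P)\le C_5\,\ep f(t,x).
\end{equation}

\emph{Step 3: the contradiction.} By Lemma \ref{l:FK} (i),
\[
\rho(t,x)\le\E\int h_1(y')\,u(t-1,X_1,y')\,dy' .
\]
Since $\rho\lesssim f$ and $f$ is a profile, $\rho(t-1,X_1)\lesssim e^{C|X_1-x|}f(t,x)$. For $\ell>0$, let $\mathcal O$ be the event $\{\sup_{s\le1}|X_s-x|\le\ell\}$. We split the expectation into three parts.
\begin{itemize}
\item Since $h_1\le e$, the complement of $\mathcal O$ contributes at most $Cf(t,x)\,\E[e^{C|X_1-x|};\mathcal O^c]$.
\item On $\mathcal O$, the traits with $|y'-\theta(X_1)|\ge(2B+1)\ell$ are at distance at least $\ell$ from $\theta(X_s)$ for all $s\le1$. By (\ref{decay}), they contribute $o(1)f(t,x)$ as $\ell\to\infty$.
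\item By (\ref{H1}) and $|z|\le M_1$, the rest contributes at most $C_\ell\,u(t,P)$.
\end{itemize}
Thus $\rho(t,x)\le\eta(\ell)f(t,x)+C_\ell\,u(t,P)$, where $\eta(\ell)\to0$ as $\ell\to\infty$. Neither $\eta$ nor $C_\ell$ depends on $\ep$ or on the contact point. Choose $\ell$ such that $\eta(\ell)<c_1/2$, and then $\ep$ such that $C_\ell C_5\ep<c_1/2$. This contradicts (\ref{contact}), and the claim is proved.

Integrating $u>\ep\omega$ over $\{|z|\le1\}$ and using (\ref{omega-low}), we get $f\lesssim\rho+e^{-\kappa t}$ for $t\ge t_0$. For $t\le t_0$ this is trivial, because $f$ is bounded.
\end{proof}

\subsection{Completion of the proof of Theorem \ref{th:comp}}

\begin{proof}[Proof of Theorem \ref{th:comp}]
Let $f,G,q$ be constructed from $\theta=\theta_1$. By (\ref{G}) and Proposition \ref{p:profile}, they satisfy (\ref{barrier}).

Suppose that $\Omega\ne\R^d$. Then $u_1$ persists, and $\rho_1\lesssim f$, so $\inf_{t\ge0}f(t,x_0)>0$ for some $x_0$. Since $|\nabla f|\lesssim f$ and $\partial\Omega$ is bounded, $f$ is bounded away from $0$ on $[0,\infty)\times\partial\Omega$.

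In both cases, Proposition \ref{p:upper} gives $\rho_2\lesssim f$ on $[0,\infty)\times\overline\Omega$, and Proposition \ref{p:lower} gives $f\lesssim\rho_1+e^{-\kappa t}$.
\end{proof}

\section{Front location and range limits}\label{s:front}

In this section $d=p=1$ and $\kappa=1$. By Propositions \ref{p:profile} and \ref{p:lower}, if $\theta$ is Lipschitz, every population facing $\theta$ satisfies
\begin{equation}\label{vrho}
v(t,x,y)\lesssim\rho(t,x)+e^{-t},
\end{equation}
for each choice of $v_0$ in (\ref{local}).

\subsection{Lower bound on the front}

\begin{lem}[Persistence]\label{l:persist}
Let $\theta$ be Lipschitz. Assume that $|\theta'|\le B$ a.e.\ in an interval of length $\ell$, with $\lambda_B+\pi^2/\ell^2<0$. Then every population facing $\theta$ persists.
\end{lem}

\begin{proof}
Let $\chi$ be the first Dirichlet eigenfunction of the interval, extended by zero, and set $\phi=\chi(x)\Gamma_B(z)$. The cross term in $|\nabla\phi|^2$ has zero integral in $y$. Hence
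\[
\iint|\nabla\phi|^2-V\phi^2\le\Big(\lambda_B+\frac{\pi^2}{\ell^2}\Big)\iint\phi^2<0 .
\]
On a large disc, $L$ therefore has a Dirichlet eigenfunction $\varphi>0$ with $L\varphi=\gamma\varphi$ and $\gamma>0$. For small $\ep$, the function $\ep\varphi$ is a stationary subsolution of (\ref{local}) that lies below $v(0,\cdot)$. Thus $v\ge\ep\varphi$ for all $t\ge0$, and (\ref{vrho}) concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:front} (i)]
The population persists by Lemma \ref{l:persist}, and $\theta$ is milder than $x\mapsto Bx$ in $(a,\infty)$. Let $\rho^B$ be the total density of a population facing $x\mapsto Bx$. Theorem \ref{th:comp} gives $\rho^B\lesssim\rho+e^{-t}$ for $x\ge a$.

Let $U$ solve (\ref{kpp}) with $\mu=-\lambda_B\in(0,1)$ and a compactly supported datum $U_0$. By (\ref{sep}) and $\Gamma_B\le1$, the function $U(t+1,\zeta)\Gamma_B(z)$ is a subsolution of (\ref{local}) for the linear gradient. We take $v_0=U_0(\zeta)\Gamma_B(z)$ and apply (\ref{vrho}) at $z=0$. This gives
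\[
U(t+1,s_Bx)\lesssim\rho^B(t,x)+e^{-t}\lesssim\rho(t,x)+e^{-t}\qquad\text{for }x\ge a .
\]
Since $s_Bx_B(t)=m(t)\le m(t+1)$ for large $t$, the result follows from (\ref{bramson}).
\end{proof}

\subsection{Upper bounds}

\begin{proof}[Proof of Theorem \ref{th:front} (ii) and of Theorem \ref{th:block}]
By (\ref{steep}), the gradient $x\mapsto bx$ is milder than $\theta$ in $\Omega=(a,\infty)$. Suppose that $U(t,\zeta)>0$ satisfies
\begin{equation}\label{U}
\partial_tU\ge\partial_{\zeta\zeta}U-\lambda_bU-6U^2,\qquad|\partial_tU|+|\partial_\zeta U|+|\partial_{\zeta\zeta}U|\lesssim U .
\end{equation}
Suppose also that $f(t,x):=U(t,s_bx)$ is bounded on $[0,\infty)\times\overline\Omega$, and bounded away from $0$ on $[0,\infty)\times\partial\Omega$.

For the gradient $x\mapsto bx$, set $G=U(t,\zeta)\Gamma_b(z)$ and $q=6U^2(t,\zeta)\Gamma_b(z)$. Since $|\zeta-s_bx|\le|z|$, the ratio $U(t,\zeta)/f(t,x)$ lies between $e^{-C|z|}$ and $e^{C|z|}$. Together with (\ref{sep}) and the decay of $\Gamma_b$, this gives (\ref{barrier}). Proposition \ref{p:upper} then yields
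\begin{equation}\label{rhoU}
\rho(t,x)\lesssim U(t,s_bx)\qquad\text{for all }t\ge0,\ x\in\overline\Omega .
\end{equation}
It remains to choose $U$.

Let $\lambda_b<0$. We take the solution of (\ref{kpp}) with $\mu=-\lambda_b<1$ and $U_0=\mu/\cosh(2\zeta)$. Both $\partial_tU$ and $\partial_\zeta U$ solve the linearized equation $\partial_tw=\partial_{\zeta\zeta}w+(\mu-2U)w$, of which $U$ is a supersolution. They are $O(U)$ at $t=0$, hence for all times. The bound on $\partial_{\zeta\zeta}U$ then follows from (\ref{kpp}), so (\ref{U}) holds. By (\ref{bramson}), $\inf_{t\ge0}U(t,s_ba)>0$. Theorem \ref{th:front} (ii) follows from (\ref{rhoU}) and (\ref{bramson}).

For Theorem \ref{th:block} (i), we take $U=e^{-\sqrt{\lambda_b}\,\zeta}$ if $\lambda_b>0$, and $U=(1+\zeta^2)^{-1}$ if $\lambda_b=0$. For Theorem \ref{th:block} (ii), where $\partial\Omega$ is empty, we take $U=e^{-\lambda_bt}$ if $\lambda_b>0$, and $U=(1+t)^{-1}$ if $\lambda_b=0$. Each of these functions satisfies (\ref{U}).
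\end{proof}

\section{Insights on the biological model}\label{s:bio}

In this section $r$ is given by (\ref{quad}) with $A<1$, and $d=p=1$ unless stated otherwise.

\begin{example}[Amplitude of the gradient]
Let $\theta=\ep\theta_0$ with $\theta_0$ Lipschitz. If $|\ep|\le|\ep'|$, then $\ep\theta_0$ is milder than $\ep'\theta_0$. By Theorem \ref{th:comp}, increasing the amplitude never turns extinction into persistence, and never speeds up the invasion. This holds at all amplitudes.

For small $\ep$, Theorem \ref{th:front} places the speed between $c^*(|\ep|\,\|\theta_0'\|_\infty)$ and $c^*(0)=2\sqrt{1-A}$. Now
\[
c^*(B)=c^*(0)\Big(1-\frac{2-A}{4(1-A)}B^2+O(B^4)\Big).
\]
So the change of speed is never a gain, and it is $O(\ep^2)$, whether or not $\theta_0$ is periodic. This is a rigorous counterpart, for the Cauchy problem, of the formal expansion $c_\ep=c_0+o(\ep)$ found in \cite{AP} for pulsating fronts.
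\end{example}

\begin{example}[Gradients with a limiting slope]
Let $\theta$ be Lipschitz, with $\theta'(x)\to B_\infty\ge0$ as $x\to+\infty$. If $B_\infty<B_c$, Theorem \ref{th:front} shows that the population invades to the right at speed exactly $c^*(B_\infty)$. If $B_\infty>B_c$, it is blocked by Theorem \ref{th:block}.

If $\theta$ is affine far to the right, with slope $B_\infty<B_c$, the front is at $x_{B_\infty}(t)+O(1)$. In particular, finitely many antibiotic ramps cause only a bounded delay, however high and steep they are.
\end{example}

\begin{example}[Survival without invasion]
Let $\theta$ be Lipschitz, and constant on an interval of length greater than $\pi/\sqrt{1-A}$. Assume that $\theta$ is monotone on each side of this interval, with $|\theta'|\ge B_c$. The population persists by Lemma \ref{l:persist}. By Theorem \ref{th:block}, applied on both sides, its density tends to $0$ as $|x|\to\infty$, uniformly in time. This is the scenario anticipated in \cite{AP}.
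\end{example}

\begin{example}[Folding and bending]
For any $1$-Lipschitz map $T$, the gradient $T\circ\theta$ is milder than $\theta$. Capping a gradient, or folding it back, can therefore only favor the population.

With $p\ge2$ traits, the optimum describes a curve in trait space. Chords are shorter than arcs, so a Lipschitz gradient $\theta$ is milder than its straightened version $x\mapsto\big(\int_0^x|\theta'|\big)e$, where $e$ is a unit vector. Among all gradients with a given steepness $|\theta'|$, the straight one is thus the hardest to invade.
\end{example}

\begin{rem}[The memory of a lineage]
For quadratic selection, a Gaussian computation, not used in the proofs, makes Lemma \ref{l:contr} explicit:
\[
Z_s=\frac{e^s}{(\cosh2As)^{p/2}}\exp\Big(-\frac{A^2}2\int_0^s\!\!\int_0^sk_s(\sigma,\sigma')\,|\vartheta_\sigma-\vartheta_{\sigma'}|^2\,d\sigma\,d\sigma'\Big),
\]
where $k_s$ is symmetric and $k_s(\sigma,\sigma')=2A\cosh(2A\sigma)\cosh(2A(s-\sigma'))/\sinh(2As)$ for $\sigma\le\sigma'$. Away from the endpoints, $k_s\approx Ae^{-2A|\sigma-\sigma'|}$. A lineage pays only for the differences between the optima it has met within a time of order $1/A$. This explains why distances between optima, rather than curvature, govern the invasion.
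\end{rem}

\appendix
\section{Appendix}

\subsection{Proof of Lemma \ref{l:growth}}

Since $D^2r\ge-K\,\mathrm{Id}$, we have $1\ge r(z+\nabla r(z)/K)\ge r(z)+|\nabla r(z)|^2/(2K)$. Hence
\begin{equation}\label{gradV}
|\nabla V|^2\le K_B\,(1-V),\qquad K_B:=2K(1+B^2).
\end{equation}
In other words, $\sqrt{1-V}$ is Lipschitz with constant $\sqrt{K_B}/2$.

Truncating and mollifying $\sqrt{1-V}$, we approximate $V$ by smooth potentials that satisfy (\ref{gradV}) and $V\le1$, and that are bounded together with all their derivatives. We approximate $v_0$ by smooth data with values in $[1/j,1]$ and bounded derivatives. By parabolic compactness and uniqueness, the corresponding solutions converge pointwise to $v$. It is thus enough to treat the approximate problems, provided $R_0$ depends only on $K_B$, $\kappa$ and $n:=d+p$. For these problems, $\phi:=\log v\le0$ is bounded on bounded time intervals, with all its derivatives.

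Let $\tau=t+1$ be the time elapsed since the start. All derivatives below are taken in $P$. We have $\phi_t=\Delta\phi+|\nabla\phi|^2+V-v$. With $\mathcal D:=\partial_t-\Delta-2\nabla\phi\cdot\nabla$, we compute
\[
\mathcal D\phi=V-v-|\nabla\phi|^2,\qquad\mathcal D\phi_t=-v\phi_t,\qquad\mathcal D|\nabla\phi|^2=2\nabla\phi\cdot\nabla V-2v|\nabla\phi|^2-2|D^2\phi|^2 .
\]
The second identity uses that $V$ does not depend on time. Set $\alpha:=\min(\tau,1)$, $\beta:=4+K_B$ and
\[
F:=\tau\phi_t+\alpha|\nabla\phi|^2+\beta\phi .
\]

Consider a point where $F\ge n+2$. There $\tau\phi_t+\alpha|\nabla\phi|^2\ge n+2>0$, so the terms of $\mathcal DF$ that contain the factor $v$ have a nonpositive sum. By (\ref{gradV}), $2\alpha\nabla\phi\cdot\nabla V\le|\nabla\phi|^2+K_B(1-V)$. Also $\phi_t\le\Delta\phi+|\nabla\phi|^2+1$ and $|D^2\phi|^2\ge(\Delta\phi)^2/n$. Therefore
\[
\mathcal DF\le\Big[\Delta\phi-\frac{2\alpha}n(\Delta\phi)^2\Big]-|\nabla\phi|^2+1+\beta .
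\]
The bracket is at most $n/(8\alpha)$, which equals $n/8$ when $\tau\ge1$.

When $\tau<1$, the inequality $F\ge n+2$ implies $\Delta\phi+2|\nabla\phi|^2\ge(n+1)/\tau$. Then either $\Delta\phi\ge n/(2\tau)$, and the bracket is nonpositive, or $|\nabla\phi|^2\ge n/(4\tau)$, which exceeds the bracket.

In all cases, $\mathcal DF\le n+1+\beta$ wherever $F\ge n+2$. Since $F\le0$ at $\tau=0$, the maximum principle gives $F\le n+2+(n+1+\beta)\tau$. For $t\ge0$, we deduce
\[
\phi_t\le2n+3+\beta+\frac{\beta\,|\phi|}{t+1}.
\]
Where $v\ge e^{-\kappa t}$, we have $|\phi|\le\kappa t$, and the right-hand side is at most $R_0:=2n+3+\beta+\beta\kappa$. Elsewhere $\tilde v$ is decreasing in time. Hence $\partial_t\log\tilde v\le R_0$ a.e., which proves the lemma.\qed

\end{document}
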